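\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\D}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\hm}{\widehat{\mathbf m}}
\newcommand{\tm}{\tilde{\mathbf m}}
\newcommand{\Uo}{\mathcal U^{(0)}}
\newcommand{\Ua}{\mathcal U^{(0)}_\alpha}
\newcommand{\hUa}{\widehat{\mathcal U}^{(0)}_\alpha}
\newcommand{\V}{\mathcal V^{(1)}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Spec}{\mathrm{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\title[Spectrum of a semiclassical random walk: a short proof]{A short proof of the spectral asymptotics for a semiclassical random walk with a general confining potential}
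\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Normand's theorem on the complete asymptotic expansion of the exponentially small eigenvalues of a class of non local operators, which includes a semiclassical random walk, for a Morse potential with arbitrary critical values. Our quasimodes are plain error functions with an additive correction, obtained by inverting a harmonic oscillator at each saddle point. No eikonal or transport equation is solved, and the analyticity and parity assumptions on the symbol are no longer needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $W:\R^d\to\R$ be a confining Morse function and let $\mu_h$ be the probability measure proportional to $\e^{-W/h}\D x$. The random walk which jumps from $x$ to a point drawn from $\mu_h$ conditioned on $B(x,h)$ has the transition operator
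$$\mathbf T_hf(x)=\frac1{\mu_h(B(x,h))}\int_{B(x,h)}f\,\D\mu_h .$$
It is reversible for the probability density $\mathcal M_h(x)$ proportional to $\mu_h(B(x,h))\e^{-W(x)/h}$. Thus $\mathbf T_h=\mathbf T_h^*$ on $L^2(\mathcal M_h\D x)$, and
\begin{equation}\label{walk}
P_h=\mathrm{Id}-\mathcal M_h^{1/2}\,\mathbf T_h^*\,\mathcal M_h^{-1/2}
\end{equation}
is self-adjoint on $L^2(\R^d)$. Its exponentially small eigenvalues are the rates of the metastable transitions of the walk.

For reversible diffusions, such rates were computed in \cite{BEGK,BGK,HKN} under generic assumptions on the critical values of $W$, which Michel \cite{Mi} later removed. For the walk, Bony, H\'erau and Michel \cite{BHM} found the leading term in the generic case. Normand \cite{No} then obtained complete expansions for arbitrary critical values and for a class of operators modelled on \eqref{walk}. His theorem is the one proved here.

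The proof in \cite{No} combines the combinatorics of \cite{Mi} with the gaussian quasimodes of \cite{LPM,BLM}. Near a saddle point, such a quasimode is $\e^{-W/h}$ times an error function of an unknown phase. To apply a non local operator to it, one deforms a contour, which requires analytic symbols. The phase is then found from an eikonal equation, solved with stable Lagrangian manifolds, and from a sequence of transport equations. Finally, the quasimodes are projected and orthonormalized, and a theorem of \cite{BLM} on graded matrices is applied.

We keep the phase linear and \emph{add} a correction instead. The error made by the plain error function is a wave packet concentrated at the saddle point. On such packets the operator acts, to leading order, as a harmonic oscillator, and this oscillator is invertible because the critical point is not a minimum. A linear recursion therefore removes the error to all orders. The rest of the proof also becomes shorter. Orthogonality is checked on indicator functions, and the eigenvalues follow from one Gaussian elimination and the min-max principle.

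\subsection{Setting}

Let $S^0(\langle x\rangle^\eta)$ be the space of smooth functions of $(x,\xi)\in\R^{2d}$ whose derivatives of all orders are $O(\langle x\rangle^\eta)$, uniformly in $h$. We use the Weyl quantization
$$\Op_h(b)u(x)=(2\pi h)^{-d}\iint\e^{\frac ih(x-x')\cdot\xi}\,b\Big(\frac{x+x'}2,\xi\Big)u(x')\,\D x'\D\xi .$$
A number, matrix or symbol $b^h$ has a \emph{classical expansion} $b^h\sim\sum h^nb_n$ if the $b_n$ do not depend on $h$ and $b^h-\sum_{n<J}h^nb_n=O(h^J)$ in the relevant space for all $J$. A \emph{saddle point} is a critical point of index $1$. We write $\mathcal W_x$ for the Hessian of $W$ at $x$ and
$$d_W=h\nabla+\nabla W=\e^{-W/h}\circ h\nabla\circ\e^{W/h}.$$
Throughout, $h>0$ is small.

\begin{hypo}\label{hW}
The function $W\in S^0(\langle x\rangle^\eta)$, where $\eta\in\N$, is a real Morse function with finitely many critical points. It tends to $+\infty$ at infinity and $\e^{-W/h}\in L^2(\R^d)$. The set $\Uo$ of its local minima has $n_0\geq2$ elements.
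\end{hypo}

\begin{hypo}\label{hP}
The operator $P_h$ is bounded on $L^2(\R^d)$ and $P_h=a^h\tilde P_ha^h$ with $\tilde P_h=d_W^*\widehat Qd_W$, where:
\begin{enumerate}[label=\alph*)]
\item $a^h(x)\sim\sum h^na_n(x)$ in $S^0(1)$ is positive, $1/a^h\in S^0(1)$, and $a_0=1$ at the critical points of $W$;
\item $\widehat Q=\Op_h(q^h)$ is self-adjoint and non negative, $q^h\sim\sum h^nq_n$ is a $d\times d$ matrix of symbols in $S^0(1)$, and there is $\varrho>0$ such that $q_0(\s,0)=\varrho\,\mathrm{Id}$ at every saddle point $\s$;
\item for some $c_0>0$, the spectral projector $\Pi=\1_{[0,c_0h]}(P_h)$ has rank $n_0$.
\end{enumerate}
\end{hypo}

Such an operator is self-adjoint and non negative. All its factors are continuous on $\mathcal S'$, so the factorization holds on the whole of $L^2$ and $P_h(\e^{-W/h}/a^h)=0$.

These assumptions follow from \cite[Hypotheses 1.1 and 1.3]{No}, where $q^h$ is in addition even, analytic and decaying in $\xi$, the eigenvalue $0$ is simple, and the $n_0$ eigenvalues are exponentially small. In the setting of \cite{BHM}, the operator \eqref{walk} satisfies Hypothesis \ref{hP} with $\varrho=(2d+4)^{-1}$; see Remark \ref{rwalk}.

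Here is a first form of the result. The matrices and their leading terms are made explicit in Theorem \ref{main}.

\begin{thm}\label{rough}
Assume Hypotheses \ref{hW} and \ref{hP}. There are a finite set $\mathcal A$, numbers $0<\hat S_1<\dots<\hat S_p$, and real symmetric matrices $\mathcal M_h^{\alpha,j}$ having classical expansions with positive definite first terms, with the following property. Counted with multiplicity, the eigenvalues of $P_h$ in $[0,c_0h]$ are $0$ and
$$h\,\e^{-2\hat S_j/h}\big(\beta+O(h^\infty)\big),\qquad\alpha\in\mathcal A,\quad1\leq j\leq p,\quad\beta\in\Spec(\mathcal M_h^{\alpha,j}).$$
If $P_h$ is the operator \eqref{walk}, subtracting these numbers from $1$ gives the spectrum of $\mathbf T_h^*$ in $[1-c_0h,1]$.
\end{thm}

Theorems \ref{rough} and \ref{main} contain \cite[Theorems 1.4 and 8.4]{No}; Remark \ref{rsame} checks that the matrices are the same modulo $O(h^\infty)$. The proof uses only the Morse lemma, the Laplace method, Borel's lemma, the min-max principle, and two textbook facts on the Schwartz space $\mathcal S$ which are recalled in Section \ref{slocal}.

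Several ideas come from earlier work. The labeling of the minima is that of \cite{HKN,HHS}. The classes of minima, the coefficients $\varphi^\alpha_\m$ and the graph structure of the result are due to Michel \cite{Mi}. Error functions of a linear phase were used in \cite{BEGK,DLP,LPM}. Expanding around a harmonic oscillator in powers of $\sqrt h$ is classical for potential wells \cite{Si}, and our fields $\omega_\s$ play the role of the quasimodes on $1$-forms of \cite{HKN}. The last step is a bound of Kato--Temple type; see \cite{DH} for relative bounds on Ritz values, and \cite{BDG} for a recent use of such an inequality in a double well. The link between graded matrices and Schur complements is known in numerical analysis \cite{SZ}. Our contribution is the additive correction and the resulting shorter argument.

\section{Labeling of the minima and graph of the wells}

We abbreviate ``connected component'' to CC, and we write $\mathcal C_\sigma$ for the set of CCs of $\{W<\sigma\}$. It is finite, since each CC contains a local minimum. By the Morse lemma and the implicit function theorem, the part of $\{W<W(x)\}$ in a suitable small neighborhood of $x$ is empty if $x\in\Uo$, has two CCs if $x$ is a saddle point, and has one CC otherwise. These local CCs have $x$ in their closure. A saddle point $\s$ is \emph{separating}, and we write $\s\in\V$, if its two local CCs lie in different elements of $\mathcal C_{W(\s)}$. Hence, for $\sigma\in\R$:
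\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} the compact set $\{W\leq\sigma\}$ is the union of the sets $\overline E$, $E\in\mathcal C_\sigma$, and of finitely many isolated points;
\item\label{T2} a point lies in the closures of two distinct elements of $\mathcal C_\sigma$ if and only if it belongs to $\V\cap\{W=\sigma\}$.
\end{enumerate}
Two distinct elements of $\mathcal C_\sigma$ are \emph{adjacent} if their closures meet. This makes $\mathcal C_\sigma$ a graph.

\begin{lem}\label{pass}
Let $\m\neq\m'$ be in $\Uo$ and let $\sigma$ be the infimum of $\max_\gamma W$ over the paths $\gamma$ from $\m$ to $\m'$. Then $\m$ and $\m'$ lie in distinct elements of $\mathcal C_\sigma$, which are joined by a chain of adjacent ones. In particular, $\sigma\in W(\V)$.
\end{lem}

\begin{proof}
The minima are strict, so they lie in $\{W<\sigma\}$, and no path joins them in this open set. The CCs of $\{W\leq\sigma+1/n\}$ containing $\m$ are compact, decrease with $n$ and contain $\m'$. Their intersection is connected, so $\m$ and $\m'$ lie in the same CC of $\{W\leq\sigma\}$. We conclude by \ref{T1} and \ref{T2}.
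\end{proof}

Let $\sigma_2>\dots>\sigma_N$ be the elements of $W(\V)$ and let $\sigma_1=+\infty$. For $k=1,\dots,N$ in turn, consider the sets $E\in\mathcal C_{\sigma_k}$ which contain no point chosen so far. In each of them choose a global minimum $\m$ of $W|_E$, say that it has \emph{rank} $k$, and put
$$E(\m)=E,\qquad S(\m)=\sigma_k-W(\m).$$
By induction,
\begin{equation}\label{label}
\text{each element of $\mathcal C_{\sigma_k}$ contains exactly one minimum of rank at most $k$.}
\end{equation}
Every $\m\in\Uo$ is chosen. Otherwise, take the largest $k$ with $W(\m)<\sigma_k$. Lemma \ref{pass}, applied to $\m$ and to the minimum given by \eqref{label} in the same CC, would produce an element of $W(\V)$ strictly between $W(\m)$ and $\sigma_k$. The labelings obtained in this way are the adapted labelings of \cite{No}, and we fix any one of them. We denote by $\underline\m$ the minimum of rank $1$ and by $\hat S_1<\dots<\hat S_p$ the finite values of $S$.

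A \emph{well} is a set $E\in\mathcal C_{\sigma_k}$ with $k\geq2$. For such a set we put
$$S(E)=\sigma_k-\min_EW,\qquad\mathbf j(E)=\partial E\cap\V\subset\{W=\sigma_k\}.$$
If $\m$ has rank $k\geq2$, let $E_-(\m)$ be the element of $\mathcal C_{\sigma_{k-1}}$ containing $\m$, and let $\hm$ be the minimum of rank less than $k$ in $E_-(\m)$. Since $E_-(\m)\subset E(\hm)$, the point $\hm$ minimizes $W$ on $E_-(\m)$. In particular it lies in a well $\widehat E(\m)\in\mathcal C_{\sigma_k}$.

\begin{defi}[\cite{Mi}]
A minimum $\m\neq\underline\m$ is of type I if $W(\hm)<W(\m)$ and of type II if $W(\hm)=W(\m)$. Two minima $\m,\m'$ of the same rank $k\geq2$ are equivalent if $E(\m)$ and $E(\m')$ are joined by a chain of adjacent wells, each of which is either $E(\m'')$ with $\m''$ of rank $k$, or $\widehat E(\m'')$ with $\m''$ of rank $k$ and type II. The classes are denoted by $(\Ua)_{\alpha\in\mathcal A}$.
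\end{defi}

Such a chain stays, with its closure, in one element of $\mathcal C_{\sigma_{k-1}}$. Therefore $\hm$ is the same for all $\m\in\Ua$, and we set $\hUa=\Ua\cup\{\hm\}$. For $\tm\in\hUa$, let $E^\alpha(\tm)$ be the element of $\mathcal C_{\sigma_k}$ containing $\tm$. We say that $\alpha$ \emph{carries} the wells $E(\m)$, $\m\in\Ua$, and also $E^\alpha(\hm)$ if $\Ua$ contains a minimum of type II.

\begin{lem}\label{graph}
The wells $E^\alpha(\tm)$, $\tm\in\hUa$, form a connected graph. Wells carried by two distinct classes of the same rank have disjoint closures.
\end{lem}

\begin{proof}
It suffices to consider the classes of rank $k$ in a given $G\in\mathcal C_{\sigma_{k-1}}$. By \eqref{label}, the elements of $\mathcal C_{\sigma_k}$ inside $G$ are the $E(\m)$, with $\m\in G$ of rank $k$, and their common $\widehat E$. They form a connected graph: for minima taken in two of them, the number $\sigma$ of Lemma \ref{pass} lies in $[\sigma_k,\sigma_{k-1})$, so it equals $\sigma_k$.

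If one of these $\m$ is of type II, every vertex is allowed in a chain and there is a single class. Otherwise the classes correspond to the CCs of the graph with $\widehat E$ removed. Each of these is attached to $\widehat E$, and none carries it.
\end{proof}

\section{Action of the operator near a saddle point}\label{slocal}

\begin{defi}
A family $u_h\in\mathcal S(\R^d)$, scalar or vector valued, is \emph{negligible} if all its Schwartz seminorms are $O(h^\infty)$. It is a \emph{packet} at $\s$ if its profile $h^{d/4}u_h(\s+\sqrt h\,y)$ has an asymptotic expansion
$$\sum_{j\geq0}h^{j/2}U_j(y)\quad\text{in }\mathcal S,\qquad\text{with }U_j(-y)=(-1)^jU_j(y).$$
\end{defi}

The rescaling is unitary on $L^2$ and costs only powers of $h$ in the Schwartz seminorms. So the negligible families are the packets whose terms $U_j$ all vanish. By Borel's lemma, every sequence $(U_j)$ in $\mathcal S$ with the above parities comes from a packet. The scalar product of two packets at the same point has a classical expansion, because the half-integer powers of $h$ drop out by parity. The scalar product of packets at distinct points is $O(h^\infty)$, because a packet is $O(h^\infty)$ in $L^2$ outside any neighborhood of its center.

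\begin{lem}\label{calc}
Let $b^h\sim\sum h^nb_n$ in $S^0(\langle x\rangle^\eta)$. Then $\Op_h(b^h)$ sends packets at $\s$ to packets at $\s$, and it acts on their expansions as the formal series
$$\sum_{j\geq0}h^{j/2}B_j,\qquad B_j=\sum_{2n+|\gamma|=j}\frac{\partial^\gamma b_n(\s,0)}{\gamma!}\,\Op_1(Y^\gamma),\qquad Y=(y,\xi).$$
The operator $B_j$ multiplies parity by $(-1)^j$. Negligible families are sent to negligible families.
\end{lem}

\begin{proof}
On profiles, the operator is $\Op_1\big(b^h(\s+\sqrt h\,y,\sqrt h\,\xi)\big)$. By Taylor's formula, this equals $\sum_{j<J}h^{j/2}B_j+h^{J/2}\Op_1(r^h)$, where all the derivatives of $r^h$ are $O(\langle Y\rangle^{J+\eta})$ uniformly in $h$. The Weyl quantizations of a family of symbols with such bounds are equicontinuous on $\mathcal S$ (see \cite[Section 4.4]{Zw}). Finally, conjugation by $y\mapsto-y$ multiplies $\Op_1(Y^\gamma)$ by $(-1)^{|\gamma|}$.
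\end{proof}

For $\s\in\V$, choose an eigenvector $\nu_\s$ of $\mathcal W_\s$ for the negative eigenvalue, normalized so that this eigenvalue is $-|\nu_\s|^2$. Set
$$\tau_0^\s=2\varrho|\nu_\s|^2,\qquad\ell_\s(x)=\nu_\s\cdot(x-\s),\qquad\phi_\s=W-W(\s)+\ell_\s^2 .$$
The Hessian of $\phi_\s$ at $\s$ is $\mathcal W_\s+2\nu_\s\nu_\s^t=|\mathcal W_\s|$, which is positive definite. We fix $r>0$ so small that the balls $B(\s,2r)$ are disjoint, contain no other critical point, and
\begin{equation}\label{phi}
\phi_\s(x)\geq c|x-\s|^2\quad\text{on }B(\s,2r)
\end{equation}
for some $c>0$. Then $\ell_\s$ does not vanish on $\{W\leq W(\s)\}\cap B(\s,2r)\setminus\{\s\}$. Since $W(\s\pm t\nu_\s)<W(\s)$ for small $t>0$, the sign of $\ell_\s$ distinguishes the two local CCs at $\s$. So, after decreasing $r$, the two wells which meet at $\s$ can be named $E_\s^\pm$ in such a way that
\begin{equation}\label{sides}
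x\in\overline{E_\s^\pm}\iff\pm\ell_\s(x)>0,\qquad\text{for }x\in\{W\leq W(\s)\}\cap B(\s,2r)\setminus\{\s\}.
\end{equation}
Take $\zeta_\s\in\mathcal C_c^\infty(B(\s,2r),[0,1])$ equal to $1$ on $B(\s,r)$ and define
$$\omega_\s^0=\pi^{-1/2}(\pi h)^{-d/4}\,\zeta_\s\,\e^{-\phi_\s/h}\,\nu_\s .$$
This field will appear as the twisted derivative of the uncorrected quasimode. The next statement replaces the eikonal and transport equations.

\begin{prop}\label{corr}
There is a scalar packet $v_\s$ at $\s$ such that $\omega_\s=\omega_\s^0-d_Wv_\s$ is a packet at $\s$ and $d_W^*\widehat Q\omega_\s$ is negligible. The real number $\kappa_\s=\langle\widehat Q\omega_\s,\omega_\s\rangle$ has a classical expansion with first term
$$\kappa_\s^0=\frac{\tau_0^\s}{2\pi}\,|\det\mathcal W_\s|^{-1/2}.$$
\end{prop}

\begin{proof}
The profile of $\omega_\s^0$ is $\pi^{-1/2-d/4}F(\sqrt h,y)\nu_\s$, where
$$F(\epsilon,y)=\zeta_\s(\s+\epsilon y)\exp\Big(-\int_0^1(1-t)\,\phi_\s''(\s+t\epsilon y)y\cdot y\,\D t\Big).$$
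We have $F(-\epsilon,-y)=F(\epsilon,y)$. By \eqref{phi}, each derivative of $F$ is bounded by a polynomial in $y$ times $\e^{-c|y|^2}$, uniformly for $|\epsilon|\leq1$. Taylor's formula in $\epsilon$ shows that $\omega_\s^0$ is a packet, with first term
$$U_0=\pi^{-1/2-d/4}\,\e^{-|\mathcal W_\s|y\cdot y/2}\,\nu_\s .$$

Let $\mathsf D=\nabla+\mathcal W_\s y$. The series which Lemma \ref{calc} attaches to $d_W$, $\widehat Q$ and $d_W^*$ start with $\sqrt h\,\mathsf D$, $\varrho\,\mathrm{Id}$ and $\sqrt h\,\mathsf D^*$ respectively. So $\tilde P_h$ acts on packets as $h\sum_{j\geq0}h^{j/2}L_j$, where $L_j$ multiplies parity by $(-1)^j$ and
$$L_0=\varrho\,\mathsf D^*\mathsf D=\varrho\big(-\Delta+|\mathcal W_\s y|^2-\mathrm{tr}\,\mathcal W_\s\big).$$
The lowest eigenvalue of this harmonic oscillator is $\varrho(\mathrm{tr}\,|\mathcal W_\s|-\mathrm{tr}\,\mathcal W_\s)=\tau_0^\s>0$. A function is in $\mathcal S$ exactly when its Hermite coefficients decay rapidly \cite[Appendix to V.3]{RS}. Hence $L_0$ is a bijection of $\mathcal S$, and its inverse preserves parity.

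Since $(|\mathcal W_\s|+\mathcal W_\s)\nu_\s=0$, we have $\mathsf D^*U_0=0$. The packet $d_W^*\widehat Q\omega_\s^0$ therefore has an expansion $h\sum_{j\geq0}h^{j/2}R_j$, where $R_j$ has parity $(-1)^j$. Define recursively
$$V_j=L_0^{-1}\Big(R_j-\sum_{i=1}^jL_iV_{j-i}\Big).$$
Then $V_j\in\mathcal S$ has parity $(-1)^j$. If $v_\s$ is a packet with these terms, $d_W^*\widehat Q\omega_\s^0-\tilde P_hv_\s$ is negligible. The expansion of $d_Wv_\s$ starts at order $\sqrt h$, so the first term of $\omega_\s$ is still $U_0$, and
$$\kappa_\s^0=\varrho\|U_0\|^2=\varrho\,\pi^{-1}|\nu_\s|^2\,|\det\mathcal W_\s|^{-1/2}.$$
The number $\kappa_\s$ is real because $\widehat Q$ is self-adjoint.
\end{proof}

\section{Corrected quasimodes}

If $E$ is a well or $E=\R^d$, we put
$$Z(E)=\int_E(a^h)^{-2}\e^{-2W/h}\,\D x,\qquad g_E=Z(E)^{-1/2}(a^h)^{-1}\1_E\,\e^{-W/h},$$
so that $\|g_E\|=1$. For a well, the Laplace method gives $Z(E)=(\pi h)^{d/2}\e^{-2\min_EW/h}z_h(E)$, where $z_h(E)$ has a classical expansion with first term
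\begin{equation}\label{z0}
z_0(E)=\sum_{\m\in E,\ W(\m)=\min_EW}(\det\mathcal W_\m)^{-1/2}.
\end{equation}
Let $\epsilon_\s(E)=\pm1$ if $E=E_\s^\pm$ and $\epsilon_\s(E)=0$ otherwise. Thus $\epsilon_\s(E)\neq0$ if and only if $\s\in\mathbf j(E)$.

\begin{prop}\label{quasi}
For each well $E$ there are $f_E\in\mathcal S$ and a negligible family $n_E$ such that
\begin{gather}
\|f_E-g_E\|=O\big(h^{-d/4}\e^{-S(E)/h}\big),\label{close}\\
d_W(a^hf_E)=\Big(\frac h{z_h(E)}\Big)^{1/2}\e^{-S(E)/h}\Big(\sum_{\s\in\mathbf j(E)}\epsilon_\s(E)\,\omega_\s+n_E\Big).\label{deriv}
\end{gather}
\end{prop}

\begin{proof}
Let $E\in\mathcal C_\sigma$. In this proof $\s$ runs over $\mathbf j(E)$ and $\epsilon_\s=\epsilon_\s(E)$. Put
$$B=\bigcup_\s B(\s,r),\qquad K_1=\overline E\setminus B,\qquad K_0=\{W\leq\sigma\}\setminus(\overline E\cup B).$$
By \ref{T1} and \ref{T2}, the disjoint sets $K_0$ and $K_1$ are compact. Choose $\chi\in\mathcal C_c^\infty(\R^d,[0,1])$ equal to $1$ near $K_1$ and to $0$ near $K_0$, and set
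$$\theta_\s=\frac1{\sqrt\pi}\int_{-\infty}^{\epsilon_\s\ell_\s/\sqrt h}\e^{-t^2}\D t,\qquad\theta=\Big(1-\sum_\s\zeta_\s\Big)\chi+\sum_\s\zeta_\s\theta_\s .$$
The function $\theta$ takes its values in $[0,1]$ and is supported in a fixed compact set. We define $f_E$ by
$$a^hf_E=Z(E)^{-1/2}\,\theta\,\e^{-W/h}-\Big(\frac h{z_h(E)}\Big)^{1/2}\e^{-S(E)/h}\sum_\s\epsilon_\s v_\s .$$
The bound $\pi^{-1/2}\int_T^\infty\e^{-t^2}\D t\leq\e^{-T^2}$, valid for $T\geq0$, gives
\begin{equation}\label{tail}
\big|\theta_\s-\1_{\{\epsilon_\s\ell_\s>0\}}\big|\,\e^{-(W-\sigma)/h}\leq\e^{-\phi_\s/h}.
\end{equation}
On $\{W<\sigma\}$ we have $\theta-\1_E=\sum_\s\zeta_\s(\theta_\s-\1_{\{\epsilon_\s\ell_\s>0\}})$ by \eqref{sides}. So $|\theta-\1_E|\e^{-W/h}\leq\e^{-\sigma/h}$ on this set, by \eqref{tail} and \eqref{phi}. The same inequality is obvious on $\{W\geq\sigma\}$. Since $\|v_\s\|=O(1)$, this proves \eqref{close}.

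Next, $d_W(\theta\e^{-W/h})=h\e^{-W/h}\nabla\theta$, and
$$\nabla\theta=\sum_\s\zeta_\s\nabla\theta_\s+w,\qquad w=\Big(1-\sum_\s\zeta_\s\Big)\nabla\chi+\sum_\s(\theta_\s-\chi)\nabla\zeta_\s .$$
A direct computation gives
$$Z(E)^{-1/2}\,h\,\e^{-W/h}\zeta_\s\nabla\theta_\s=\Big(\frac h{z_h(E)}\Big)^{1/2}\e^{-S(E)/h}\,\epsilon_\s\omega_\s^0 .$$
Thus \eqref{deriv} holds if $w\,\e^{-(W-\sigma)/h}$ is negligible. This function is supported in a fixed compact set, so it suffices to check that its derivatives of all orders are exponentially small near each point $x$.

This is clear if $W(x)>\sigma$, and $w$ vanishes on $B$. In the remaining case, $x\in K_0\cup K_1$ and $\chi$ is constant near $x$. Then $w=0$ near $x$, unless $x\in B(\s,2r)$ for some $\s$. In that event, \eqref{sides} shows that $\ell_\s\neq0$ and $w=(\theta_\s-\1_{\{\epsilon_\s\ell_\s>0\}})\nabla\zeta_\s$ near $x$. By \eqref{tail} and the expression of $\nabla\theta_\s$, the derivatives of order $n$ of $w\,\e^{-(W-\sigma)/h}$ are $O(h^{-n}\e^{-\phi_\s/h})$ there, and $\phi_\s(x)>0$.
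\end{proof}

We now combine these functions with the coefficients of \cite{Mi}. For $\alpha\in\mathcal A$, fix any orthonormal basis $(\varphi^\alpha_\m)_{\m\in\hUa}$ of the real functions on $\hUa$ which has a classical expansion and satisfies:
\begin{enumerate}[label=\alph*)]
\item $\varphi^\alpha_\m=\delta_\m$ for each $\m\in\Ua$ of type I;
\item modulo $O(h^\infty)$, $\varphi^\alpha_{\hm}$ is the normalization of $\tm\mapsto z_h(E^\alpha(\tm))^{1/2}\,\1_{W(\tm)=W(\hm)}$.
\end{enumerate}
One such basis is given by the Gram--Schmidt process, applied to the vector in b) followed by $(\delta_\m)_{\m\in\Ua}$. It has a classical expansion because the first terms of these vectors are independent. By a) and orthogonality, for $\m\in\Ua$,
\begin{equation}\label{supp}
\varphi^\alpha_\m(\tm)\neq0\ \Longrightarrow\ W(\tm)=W(\m),\ \ S(E^\alpha(\tm))=S(\m),\ \text{ and $\alpha$ carries }E^\alpha(\tm).
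\end{equation}
We set $f_{\underline\m}=g_{\underline\m}=g_{\R^d}\in\mathrm{Ker}\,P_h$ and, for $\m\in\Ua$,
$$f_\m=\sum_{\tm\in\hUa}\varphi^\alpha_\m(\tm)\,f_{E^\alpha(\tm)},\qquad g_\m=\sum_{\tm\in\hUa}\varphi^\alpha_\m(\tm)\,g_{E^\alpha(\tm)} .$$

\section{Orthogonality}

\begin{prop}\label{ortho}
For $\m,\m'\in\Uo$ we have $\langle f_\m,f_{\m'}\rangle=\delta_{\m,\m'}+O(h^\infty)$.
\end{prop}

\begin{proof}
By \eqref{close}, we may replace $f$ by $g$. The functions $g_E$, $E\in\mathcal C_{\sigma_k}$, are exactly orthonormal. So if $\m$ and $\m'$ have the same rank, then $\langle g_\m,g_{\m'}\rangle=\delta_{\m,\m'}$. Indeed, the $\varphi^\alpha_\m$ of one class are orthonormal, and distinct classes involve distinct wells by \eqref{supp} and Lemma \ref{graph}.

Suppose now that $\m\in\Ua$ and that $\m'$ has a smaller rank $k'$. The function $g_\m$ vanishes outside $G=E_-(\m)$, and $G$ lies in a single element of $\mathcal C_{\sigma_{k'}}$. Hence $\1_Gg_{\m'}=\gamma g_G$ for a real number $\gamma$ with $|\gamma|\leq\|g_{\m'}\|=1$, and
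$$\langle g_\m,g_{\m'}\rangle=\gamma\sum_{\tm\in\hUa}\varphi^\alpha_\m(\tm)\,\psi(\tm),\qquad\psi(\tm)=\Big(\frac{Z(E^\alpha(\tm))}{Z(G)}\Big)^{1/2}\1_{W(\tm)=W(\m)} .$$
If $\m$ is of type I, then $\psi$ is exponentially small because $Z(G)\geq Z(E^\alpha(\hm))$. If $\m$ is of type II, then $|\psi|\leq1$ and $\psi=|\psi|\varphi^\alpha_{\hm}+O(h^\infty)$, while $\varphi^\alpha_\m$ is orthogonal to $\varphi^\alpha_{\hm}$.
\end{proof}

\section{Interaction between the quasimodes}

For any two wells $E$ and $E'$, set
$$N(E,E')=\sum_{\s\in\V}\kappa_\s\,\frac{\epsilon_\s(E)\,\epsilon_\s(E')}{\sqrt{z_h(E)z_h(E')}} .$$
We insert \eqref{deriv} in $P_h=a^hd_W^*\widehat Qd_Wa^h$. Lemma \ref{calc}, Proposition \ref{corr} and the almost orthogonality of packets at distinct points give
\begin{gather}
\|P_hf_E\|=O\big(h^\infty\e^{-S(E)/h}\big),\label{res}\\
\langle P_hf_E,f_{E'}\rangle=h\,\e^{-(S(E)+S(E'))/h}\big(N(E,E')+O(h^\infty)\big).\label{inter}
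\end{gather}
Let $N^\alpha$ be the matrix with entries $N(E^\alpha(\tm),E^\alpha(\tm'))$, where $\tm,\tm'\in\hUa$. It is real symmetric and has a classical expansion. With $E=E^\alpha(\tm)$, $E'=E^\alpha(\tm')$ and $z_0$ as in \eqref{z0}, the first term is
\begin{equation}\label{N0}
N^{\alpha,0}_{\tm,\tm'}=\frac{(-1)^{1-\delta_{\tm,\tm'}}}{2\pi\sqrt{z_0(E)z_0(E')}}\sum_{\s\in\mathbf j(E)\cap\mathbf j(E')}|\det\mathcal W_\s|^{-1/2}\,\tau_0^\s ,
\end{equation}
where $-\tau_0^\s$ is the negative eigenvalue of $2\varrho\mathcal W_\s$. Let $\mathcal T_\alpha$ be the matrix with columns $\varphi^\alpha_\m$, $\m\in\Ua$, let $\mathcal T_{\alpha,0}$ be its first term, and put
$$M_h^\alpha=\mathcal T_\alpha^*N^\alpha\mathcal T_\alpha,\qquad M=\bigoplus_{\alpha\in\mathcal A}M_h^\alpha .$$

\begin{lem}\label{matrix}
The first term $\mathcal T_{\alpha,0}^*N^{\alpha,0}\mathcal T_{\alpha,0}$ of $M_h^\alpha$ is positive definite. For $\m,\m'\neq\underline\m$,
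\begin{gather*}
\|P_hf_\m\|=O\big(h^\infty\e^{-S(\m)/h}\big),\\
\langle P_hf_\m,f_{\m'}\rangle=h\,\e^{-(S(\m)+S(\m'))/h}\big(M_{\m,\m'}+O(h^\infty)\big).
\end{gather*}
\end{lem}

\begin{proof}
If $E$ and $E'$ are carried by distinct classes, then $\mathbf j(E)\cap\mathbf j(E')=\emptyset$. This follows from Lemma \ref{graph} when the ranks are equal, and the two sets lie on different levels of $W$ otherwise. So $N(E,E')=0$, and the estimates follow from \eqref{supp}, \eqref{res} and \eqref{inter}.

Let $\psi=\mathcal T_{\alpha,0}x$ and $\tilde\psi(\tm)=z_0(E^\alpha(\tm))^{-1/2}\psi(\tm)$. Then
$$\langle N^{\alpha,0}\psi,\psi\rangle=\sum_{\s\in\V}\kappa_\s^0\,\Big|\sum_{\tm\in\hUa}\epsilon_\s(E^\alpha(\tm))\,\tilde\psi(\tm)\Big|^2\geq0 .$$
If this vanishes, $\tilde\psi$ takes equal values on adjacent wells, so it is constant by Lemma \ref{graph}. But $\psi$ is orthogonal to the first term of $\varphi^\alpha_{\hm}$, a unit vector with non negative entries. Hence $\psi=0$, and $x=0$ because $\mathcal T_{\alpha,0}$ is an isometry.
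\end{proof}

For $1\leq j\leq p$, write $M_h^\alpha=\left(\begin{smallmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{smallmatrix}\right)$, where the first block is indexed by the $\m\in\Ua$ with $S(\m)<\hat S_j$. Let
$$\mathcal R_j(M_h^\alpha)=M_{22}-M_{21}M_{11}^{-1}M_{12}$$
be the Schur complement, understood as $M_h^\alpha$ if the first block is empty. We denote by $\mathcal M_h^{\alpha,j}=\mathcal J\circ\mathcal R_j(M_h^\alpha)$ its diagonal block indexed by the $\m\in\Ua$ with $S(\m)=\hat S_j$. If there is no such $\m$, this matrix has empty spectrum.

\begin{thm}\label{main}
Assume Hypotheses \ref{hW} and \ref{hP}. Each $M_h^\alpha$ has a classical expansion with first term $\mathcal T_{\alpha,0}^*N^{\alpha,0}\mathcal T_{\alpha,0}$, where $N^{\alpha,0}$ is given by \eqref{N0}, and Theorem \ref{rough} holds with $\mathcal M_h^{\alpha,j}=\mathcal J\circ\mathcal R_j(M_h^\alpha)$. In particular, $0$ is a simple eigenvalue of $P_h$ and
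$$\Spec(P_h)\cap(0,c_0h]\subset h\bigcup_{\alpha\in\mathcal A}\bigcup_{j=1}^p\e^{-2\hat S_j/h}\Big(\Spec\big(\mathcal J\circ\mathcal R_j(M_h^\alpha)\big)+D\big(0,O(h^\infty)\big)\Big).$$
\end{thm}

\begin{proof}
We perform block Gaussian elimination on each $M_h^\alpha$, in the order of increasing $S$. The pivots are the matrices $\mathcal M_h^{\alpha,j}$, so
$$M=\Gamma^*\Lambda\Gamma,\qquad\Lambda=\bigoplus_{\alpha,j}\mathcal M_h^{\alpha,j},\qquad(\Gamma-\mathrm{Id})_{\m,\m'}=0\ \text{ unless }S(\m)<S(\m').$$
The factors depend smoothly on a positive definite matrix. By Lemma \ref{matrix}, $\Gamma$, $\Gamma^{-1}$ and $\Lambda$ therefore have classical expansions, and the first term of $\Lambda$ is positive definite. Let $\Omega=\mathrm{diag}(\e^{-S(\m)/h})_{\m\neq\underline\m}$. The triangular form of $\Gamma$ gives
$$\tilde\Gamma:=\Omega^{-1}\Gamma\Omega=\mathrm{Id}+O(h^\infty).$$
For $x=(x_0,x')\in\C\oplus\C^{n_0-1}$, put
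$$f(x)=x_0f_{\underline\m}+\sum_{\m\neq\underline\m}(\tilde\Gamma^{-1}x')_\m\,f_\m ,$$
and consider the matrix
$$A=0\oplus h\,\Omega\Lambda\Omega=0\oplus\bigoplus_{\alpha,j}h\,\e^{-2\hat S_j/h}\mathcal M_h^{\alpha,j}.$$
Proposition \ref{ortho} gives $\|f(x)\|^2=(1+O(h^\infty))|x|^2$, so $f$ is injective. We have $\Omega\tilde\Gamma^{-1}=\Gamma^{-1}\Omega$ and $h|\Omega x'|^2\leq C\langle Ax,x\rangle$. Hence Lemma \ref{matrix} yields, uniformly in $x$,
$$\langle P_hf(x),f(x)\rangle=\big(1+O(h^\infty)\big)\langle Ax,x\rangle,\qquad\|P_hf(x)\|^2=O(h^\infty)\langle Ax,x\rangle .$$
By the spectral theorem, $0\leq P_h-P_h\Pi\leq(c_0h)^{-1}P_h^2$. So there is $\varepsilon=O(h^\infty)$ such that, for all $x\neq0$,
\begin{equation}\label{ray}
(1-\varepsilon)\frac{\langle Ax,x\rangle}{|x|^2}\leq\frac{\langle P_h\Pi f(x),f(x)\rangle}{\|f(x)\|^2}\leq\frac{\langle P_hf(x),f(x)\rangle}{\|f(x)\|^2}\leq(1+\varepsilon)\frac{\langle Ax,x\rangle}{|x|^2}.
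\end{equation}

Let $\lambda_1\leq\dots\leq\lambda_{n_0}$ be the eigenvalues of $P_h$ in $[0,c_0h]$, and let $\lambda_1^A\leq\dots\leq\lambda_{n_0}^A$ be those of $A$. The $\lambda_i$ are both the $n_0$ lowest eigenvalues of $P_h$ and the $n_0$ highest eigenvalues of $P_h\Pi$. Apply \eqref{ray} on the span of the first $i$ eigenvectors of $A$. The min-max principle for $P_h$ gives $\lambda_i\leq(1+\varepsilon)\lambda_i^A$. Now apply it on the span of the last $n_0-i+1$ eigenvectors. The max-min principle for $P_h\Pi$ gives $\lambda_i\geq(1-\varepsilon)\lambda_i^A$. Thus $\lambda_i=(1+O(h^\infty))\lambda_i^A$ for every $i$, which is the claim.
\end{proof}

The proof is complete. The two remarks below relate the statement to \cite{No} and to the random walk.

\begin{rema}\label{rsame}
Modulo $O(h^\infty)$, the matrices do not depend on the construction of the quasimodes. Indeed, if other functions $f'_E$ satisfy \eqref{close} and \eqref{res}, then
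\begin{align*}
\langle P_hf'_E,f'_{E'}\rangle-\langle P_hf_E,f_{E'}\rangle&=\langle P_hf'_E,f'_{E'}-f_{E'}\rangle+\langle f'_E-f_E,P_hf_{E'}\rangle\\
&=O\big(h^\infty\e^{-(S(E)+S(E'))/h}\big).
\end{align*}
In \cite{No}, the matrix $N^\alpha$ is defined by \eqref{inter} without remainder, using the normalizations of functions $f'_E=Z(E)^{-1/2}(a^h)^{-1}\theta'\e^{-W/h}$, where $\theta'$ is a gaussian cut-off. Its phase is chosen there precisely so that \eqref{res} holds, and \eqref{close} follows from the gaussian tail bound, as in \eqref{tail}. In particular $\|f'_E\|=1+O(h^\infty)$. So the normalization constants of \cite{No} are $\pi^{-d/4}z_h(E)^{-1/2}+O(h^\infty)$, and the bases $(\varphi^\alpha_\m)$ used there are among those allowed here. The matrices $M_h^\alpha$ of the two papers therefore agree modulo $O(h^\infty)$.
\end{rema}

\begin{rema}\label{rwalk}
In \cite{BHM}, the derivatives of $W$ of order at least $1$ are bounded, and $|\nabla W|\geq c$ and $W\geq c|x|$ for large $|x|$. Theorem 1.1 there states that, for some $c_0>0$, the spectrum of $\mathbf T_h^*$ in $[1-c_0h,1]$ consists of exactly $n_0$ eigenvalues. This is item c) of Hypothesis \ref{hP} for the operator \eqref{walk}.

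Items a) and b) are \cite[Lemma 2.2 and Corollary 3.1]{BHM}. They can also be checked directly, with no condition on the critical values. Let $\mathbb E$ be the average over $z\in B(0,1)$. Then $P_h=a^h\tilde P_ha^h$ with
$$a^h(x)^{-2}=\mathbb E\,\e^{(W(x)-W(x+hz))/h},\qquad\tilde P_hu=(a^h)^{-2}u-\mathbb E\,u(\cdot+hz),$$
and a) follows from Taylor's formula. For $u=\theta\e^{-W/h}\in\mathcal C_c^\infty$,
\begin{align*}
\langle\tilde P_hu,u\rangle&=\frac12\,\mathbb E\int\e^{-(W(x)+W(x+hz))/h}\,|\theta(x+hz)-\theta(x)|^2\,\D x\\
&=\frac12\,\mathbb E\int\Big|\int_0^1b_{t,z}(x)\,z\cdot(d_Wu)(x+thz)\,\D t\Big|^2\D x,
\end{align*}
where $b_{t,z}(x)=\e^{(2W(x+thz)-W(x)-W(x+hz))/2h}$. This is a non negative form in $d_Wu$, with Weyl symbol
$$q^h(x,\xi)=\frac12\,\mathbb E\int_0^1\!\!\int_0^1(z\otimes z)\,\e^{i(t-t')z\cdot\xi}\,(b_{t,z}b_{t',z})\Big(x-\frac{t+t'}2hz\Big)\D t\,\D t'.$$
This symbol has a classical expansion in $S^0(1)$, and $q_0(\s,0)=\frac12\mathbb E(z\otimes z)=(2d+4)^{-1}\mathrm{Id}$.

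Finally, if $u_h$ is a packet at $\s$ with a fixed even profile $U\in\mathcal C_c^\infty$, Lemma \ref{calc} gives $h^{-1}\langle P_hu_h,u_h\rangle\to\varrho\|\mathsf DU\|^2$. For the walk, the left side only involves $W$ near $\s$. So $\varrho=(2d+4)^{-1}$ whenever \eqref{walk} satisfies Hypothesis \ref{hP}, whatever the behavior of $W$ at infinity.
\end{rema}

\end{document}
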